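\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\coker}{coker}
\def\A{\mathbb{A}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\O{\mathcal{O}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\L{\mathcal{L}}
\def\M{\mathcal{M}}
\def\Q{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\Hom{\mathcal{H}om}
\def\Ext{\mathcal{E}xt}
\def\into{\hookrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\newtheorem{Que}[thm]{Question}

\begin{document}

\title{The second-order term in the algebraic geometry version of the Kakeya problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for arbitrary functions $L,M:\F_q^2\to\F_q$, the map
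$(s,x,y)\mapsto(s,sx+L(x,y),sy+M(x,y))$ takes at least
$\frac{q^3}{4}+\frac{q^2}{2}-o(q^2)$ values on $\F_q^3$. The estimate is uniform in $L$, $M$ and the characteristic, and both coefficients are optimal. Slavov conjectured the bound $\frac{q^3}{4}-O(q^{5/2})$ for polynomials of bounded degree. Bukh and Chao proved $\frac{q^3}{4}+\frac{q^2}{4}$ and asked for the correct second term. Our proof combines the arithmetic genus of a union of lines with liaison and an inequality for the third Chern class of a reflexive sheaf on $\P^3$.
\end{abstract}

\section{Introduction}

A subset of $\F_q^n$ is a Kakeya set if it contains a line in every direction. Wolff \cite{W} asked whether such a set must have $\gg_n q^n$ points, and Dvir \cite{Dvir} showed by the polynomial method that it must. The constant was improved in \cite{SS} and \cite{DKSS}, and for $n=3$ in \cite{LSW}. The constructions in \cite{SS} have $2^{1-n}q^n+O_n(q^{n-1})$ points.

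Slavov \cite{Slavov} observed that these constructions come from morphisms of varieties, and set up an algebraic geometry version of the problem. In dimension three it concerns the image $E_{\F_q}$ of the map
\begin{equation}
\begin{aligned}
\varphi:\F_q^3&\longrightarrow\F_q^3\\
(s,t_1,t_2)&\longmapsto(s,\ st_1+L(t_1,t_2),\ st_2+M(t_1,t_2)).
\end{aligned}
\label{phi}
\end{equation}
He conjectured that $|E_{\F_q}|\geq\frac{q^3}{4}-O(q^{5/2})$ for all polynomials $L,M$, with an implied constant depending on their degrees. Under some technical hypotheses, he proved this when $L=L(t_1)$, $M=M(t_2)$, and when $L=L(t_2)$, $M=M(t_1)$.

The set $E_{\F_q}$ contains a line in each of the $q^2$ directions $(1,t_1,t_2)$. Bukh and Chao \cite[Theorem $1'$]{BC} call such a set almost Kakeya, and prove that it has at least
\[
\frac{q^3}{(2-1/q)^2}=\frac{q^3}{4}+\frac{q^2}{4}+O(q)
\]
points. This settles Slavov's conjecture. The known examples, however, have $\frac{q^3}{4}+\frac{q^2}{2}+O(q)$ points, and in \cite[Section 4]{BC} they ask to close this gap and its analogue in higher dimensions. We close it in dimension three.

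\begin{thm}
For every $\kappa\geq0$ and $\varepsilon>0$, the following holds for all prime powers $q$ that are sufficiently large in terms of $\kappa$ and $\varepsilon$. If $K\subset\F_q^3$ contains lines in at least $q^2-\kappa q$ distinct directions, then
\[
|K|\geq\frac{q^3}{4}+\Big(\frac12-\varepsilon\Big)q^2.
\]
\label{main}
\end{thm}

\begin{Cor}
As $q\to\infty$ through all prime powers,
\[
\min_{L,M}|E_{\F_q}|=\frac{q^3}{4}+\frac{q^2}{2}+o(q^2),
\]
where $L,M$ range over all functions $\F_q^2\to\F_q$. The same formula holds if they range over polynomials of degree at most $d$, for any $d\geq2$.
\label{cor}
\end{Cor}

For the upper bound, take $L=t_1^2$ and $M=t_2^2+t_2$, a variant of the constructions in \cite{SS}. If $q$ is odd, then $t^2+st$ takes $\frac{q+1}{2}$ values for each $s$, so $|E_{\F_q}|=\frac{q(q+1)^2}{4}$. If $q$ is even, it takes $q$ values for $s=0$ and $\frac q2$ values otherwise, so $|E_{\F_q}|=\frac{q^3}{4}+\frac{q^2}{2}$.

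A Kakeya variety $E\to\P^3$ over $\F_{q_0}$, in the sense of \cite{Slavov}, supplies a line for every $\F_q$-point of a fixed dense open set of directions. Only $O(q)$ directions are missing, so Theorem \ref{main} also applies to its image on $\F_q$-points.

Our starting point is the following short argument. It uses the arithmetic genus to count incidences, an idea due to Koll\'ar \cite{Kollar}. Let $C\subset\P^3$ be the union of the $q^2$ lines in (\ref{phi}). A point $x$ lying on $r_x$ of them has delta invariant $\delta_x\geq2r_x-4$. The curve $C$ meets the plane at infinity in a complete intersection of type $(q,q)$. By Castelnuovo's method, its genus is at most that of a complete intersection curve of this type, which means that $\sum\delta_x\leq q^3-q^2$. Hence
\[
2q^3-4|E_{\F_q}|\leq q^3-q^2\quad\Longrightarrow\quad |E_{\F_q}|\geq\frac{q^3}{4}+\frac{q^2}{4}.
\]
The inequality $2\delta_x\geq3r_x-4$ would give $\frac{q^3}{4}+\frac{q^2}{2}$ instead. It fails only where exactly three lines meet and are not coplanar. At such a point $C$ is not a local complete intersection. We show that, after $O(q)$ lines are discarded, these points force a drop in the genus that makes up for the loss.

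\section{Curves and reflexive sheaves}

We work over $k=\overline{\F_q}$. The coordinates on $\P^3$ are $x_0,\dots,x_3$, and $H_0=V(x_0)$ is the plane at infinity. Asymptotic notation refers to a sequence $q\to\infty$, along which the characteristic may vary. A \emph{curve} is a closed subscheme of $\P^3$ of pure dimension one without embedded points; it may be reducible, nonreduced or empty. We write $I_Z$ for the ideal sheaf of $Z$ and $h_Z$ for its Hilbert function. Expressions such as $(F,G):T$ denote ideal sheaves.

\subsection{Some technical preparations}

We use three elementary facts.

\begin{itemize}
\item[(P1)] A curve of degree $z$ contains at most $qz$ points of $\A^3(\F_q)$. To see this, slice each component by the $q$ level planes of a coordinate that is not constant on it.

\item[(P2)] Let $\xi\subset\P^2$ be a finite scheme. The function $h^1(I_\xi(j))=\deg\xi-h_\xi(j)$ is nonincreasing, and for $j\geq0$ it decreases strictly until it reaches $0$. It vanishes for $j\geq2n-2$ if $\xi$ lies on two coprime forms of degree $n$. For $\xi'\subset\xi$ we have
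\[
h^1(I_\xi(j))\leq h^1(I_{\xi'}(j))+\deg\xi-\deg\xi'.
\]
Also, $h_\xi(j)/\binom{j+2}{2}$ is nonincreasing for $j\geq0$. For this, pass to an initial ideal and count pairs $(\mu,x_i\mu)$ of standard monomials, weighted by the exponent of $x_i$ in $x_i\mu$. The count gives $(j+1)h_\xi(j+1)\leq(j+3)h_\xi(j)$.

\item[(P3)] If a plane $H$ contains no component of a curve $Z$, the restriction sequence gives, for $i\geq0$,
\[
h_Z(i)\geq\sum_{l\leq i}h_{Z\cap H}(l),\qquad
h^1(\O_Z(i))\leq\sum_{l>i}h^1(H,I_{Z\cap H}(l)).
\]
Both are equalities if $Z$ is a complete intersection.
\end{itemize}

Let $\E$ be a reflexive sheaf of rank $2$ on $\P^3$, with Chern classes $c_1,c_2,c_3$. The next facts are from Hartshorne \cite[Section 2 and Theorem 4.1]{H}, and hold in every characteristic. In Riemann--Roch formulas, binomial coefficients are read as polynomials.

\begin{itemize}
\item[(R1)] The sheaf $\Ext^1(\E,\O)$ has finite length $c_3$, and its support is the set where $\E$ is not locally free. For $j\ll0$ we have $h^1(\E(j))=0$ and $h^2(\E(j))=c_3$. Also, $\E^\vee\simeq\E(-c_1)$.

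\item[(R2)] $\chi(\E(j))=\binom{j+3}{3}+\binom{j+c_1+3}{3}-(j+2+\frac{c_1}{2})c_2+\frac{c_3}{2}$.

\item[(R3)] A section of $\E(u)$ that vanishes on no surface gives an exact sequence
\[
0\to\O(-u)\to\E\to I_Y(c_1+u)\to0,
\]
where the curve $Y$ is generically a local complete intersection. With $e=c_1+2u$, there is an injection $\O_Y\into\omega_Y(4-e)$ with cokernel of finite length, and
\[
\deg Y=c_2+uc_1+u^2,\qquad -2\chi(\O_Y)=(e-4)\deg Y+c_3.
\]
\end{itemize}

Write $\E_H$ for the restriction of $\E$ to a general plane $H$, and set
\[
N(\E)=\sum_{j\in\Z}h^1(\E_H(j)).
\]
The restriction sequence and (R1) give
\begin{equation}
h^1(\E(j))\leq N(\E),\qquad h^2(\E(j))\leq N(\E),\qquad 0\leq c_3(\E)\leq N(\E).
\label{Nbound}
\end{equation}

\begin{Lem}
Let $\G$ be a vector bundle of rank $2$ on $\P^2$ with Chern classes $c_1,c_2$. Suppose that $H^0(\G(-\alpha))=0$, where $\alpha\geq0$. Then
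\[
h^1(\G(j))\leq c_2+\alpha(\alpha+|c_1|)\quad\text{for all $j$}.
\]
If $\alpha=O(1)$, $c_1=O(1)$ and $c_2=O(q)$, then $\sum_jh^1(\G(j))=O(q^2)$.
\label{plane}
\end{Lem}

\begin{proof}
Let $j_0>-\alpha$ be the least twist with a nonzero section. This section vanishes on a finite scheme $\xi$ of degree $c_2+j_0(j_0+c_1)$. We have $h^1(\G(j))\leq h^1(I_\xi(j+j_0+c_1))$, with equality for $j\geq j_0-2$. If $2j_0+c_1\leq0$, then $j_0(j_0+c_1)\leq\alpha(\alpha+|c_1|)$, and the bound follows.

Suppose that $2j_0+c_1>0$. By Serre duality it suffices to treat $j\geq-(c_1+3)/2$. If also $j<j_0$, then $h^0(\G(j))=h^2(\G(j))=0$, so
\[
h^1(\G(j))=c_2-\tbinom{j+2}{2}-\tbinom{j+c_1+2}{2}\leq c_2.
\]
For $j\geq j_0-1$, the function $h^1(\G(j))$ is nonincreasing by (P2).

Under the last hypotheses, Riemann--Roch gives $j_0=O(\sqrt q)$. By the strict decrease in (P2) and by duality, only $O(q)$ of the numbers $h^1(\G(j))$ are nonzero.
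\end{proof}

On a normal projective surface we use Mumford's intersection product of Weil divisors; see \cite{Sakai}. If two effective divisors have no common component, their product is at least the number of smooth points of the surface at which they meet. We recall the proof of the following known form of Riemann--Roch, in order to see what the error depends on.

\begin{Lem}
On a normal projective surface $X$, we have $\chi(\O_X(R))=\frac12R\cdot(R-K_X)+O_X(1)$ for all Weil divisors $R$.
\label{RR}
\end{Lem}

\begin{proof}
Let $\rho:\widetilde X\to X$ be a resolution with smooth exceptional curves, and put $\L=\O(\lfloor\rho^*R\rfloor)$. Then $\rho_*\L=\O_X(R)$. The fractional part of $\rho^*R$ is exceptional and has bounded coefficients. Hence $\chi(\L)=\frac12R\cdot(R-K_X)+O_X(1)$, and $\L$ has bounded degree on each exceptional curve. Fix an effective exceptional divisor $A$ with $-A$ relatively ample. The sheaf $\L(-jA)|_A$ has a filtration of bounded length by line bundles of degree at least $j-O_X(1)$ on exceptional curves. So $h^1(\L|_{jA})$ is bounded independently of $j$. By the theorem on formal functions, $R^1\rho_*\L$ has length $O_X(1)$.
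\end{proof}

\subsection{The sheaf attached to three forms}

Let $F,G$ be forms of degree $m$ and let $T\neq0$ be a form of degree $t$. Assume that the three have no common factor. Write $\O_T=\O/(T)$, and let $\O(T)\simeq\O(t)$ be the sheaf of rational functions with poles bounded by the divisor of $T$.

\begin{Def}
The sheaf $\cS(F,G,T)\subset\O(T)^2$ consists of the pairs $(a,b)$ for which $aF+bG$ is regular.
\end{Def}

The sheaf $\cS=\cS(F,G,T)$ contains $\O^2$. It is a twist of the syzygy sheaf of $F,G,T$, so it is reflexive of rank $2$. Its first Chern class is $t$. The map $\cS\to\O(m)$ given by $(a,b)\mapsto aF+bG$ has image $((F,G):T)(m)$.

Let $\M^0$ be the image of $(F,G):\O^2\to\O_T(m)$; the kernel of this map is $\cS(-t)$. Let $\M\subset\O_T(m)$ be the largest subsheaf containing $\M^0$ with finite colength. By local duality, this colength is the length of $\Ext^3(\O/(F,G,T),\O)$, which is $c_3(\cS)$. Put $y=c_2(\cS)=c_2(\cS(-t))$. Then (R2) gives
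\begin{equation}
\chi(\M(j))=\chi(\O_T(j))+\Big(j+2-\frac t2\Big)y+\frac{c_3(\cS)}{2}.
\label{chiM}
\end{equation}
In particular, the one-dimensional part of $V(F,G,T)$ has degree $mt-y$. By B\'ezout's theorem,
\begin{equation}
0\leq y\leq mt.
\label{ybound}
\end{equation}

\section{Our approach}

\subsection{The main idea}

Let $C\subset\P^3$ be a union of $d$ lines defined over $\F_q$, not contained in $H_0$, and having distinct directions. Put $K_C=C\cap\A^3(\F_q)$. All singular points of $C$ lie in $K_C$, and the sum of their delta invariants is
\[
\delta(C)=d-\chi(\O_C).
\]
Let $n_3(C)$ be the number of points at which exactly three of the lines meet and these three are not coplanar.

\begin{Lem}
We have $\delta(C)\geq2qd-4|K_C|$ and $2\delta(C)+n_3(C)\geq3qd-4|K_C|$.
\label{local}
\end{Lem}

\begin{proof}
Suppose that $r$ lines pass through $x$, and let $\xi\subset\P^2$ be the set of their directions. Comparing the cone over $\xi$ with its normalization gives
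\[
\delta_x=\sum_{j\geq0}(r-h_\xi(j))\geq(r-1)+(r-3)=2r-4.
\]
So $2\delta_x\geq3r-4$ for $r\geq4$. The same holds for $r=1$, for $r=2$, and for three coplanar lines, where $\delta_x=0,1,3$ respectively. For three non-coplanar lines, $\delta_x=2$ and $2\delta_x+1=3r-4$. Now sum over $x\in K_C$; the numbers $r$ add up to $qd$.
\end{proof}

At a point counted by $n_3(C)$, the ideal of $C$ is that of the three coordinate axes, and needs three generators. For an ideal sheaf $I$, let $\Sigma(I)$ be the set of points of $\A^3(\F_q)$ at which $I$ cannot be generated by two elements. We will show that if $K_C$ is small, then $C$ differs by curves of degree $O(q)$ from the zero scheme of a section of a reflexive sheaf. By (R3), the genus of that zero scheme is governed by $c_3$. So the following inequality controls $2\delta+n_3$.

\begin{Prop}
For each $q$ in a sequence, let $\E$ be a reflexive sheaf of rank $2$ on $\P^3$, and let $\psi:\E\to\O(q)$ have image $I(q)$. Assume that
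\begin{itemize}
\item[(i)] $c_1(\E)=O(1)$ and $c_2(\E)=O(q)$;
\item[(ii)] $H^0(\E_H(-\alpha))=0$ for some $0\leq\alpha=O(1)$;
\item[(iii)] the forms $\psi(\tau)$, for $\tau\in H^0(\E(\lfloor q/100\rfloor))$, have no common factor.
\end{itemize}
Then
\[
c_3(\E)+|\Sigma(I)|\leq q\,c_2(\E)+o(q^2).
\]
\label{chern}
\end{Prop}

In Section \ref{section_chern} we reduce this to the case $\cS(F,G,T)$ with $T$ of bounded degree. We treat that case first.

\subsection{Surfaces of bounded degree}

\begin{Lem}
Let $F,G$ be forms of degree $m\leq2q$ and let $T\neq0$ be a form of degree $t$, the three having no common factor. Put $\cS=\cS(F,G,T)$. Then
\[
c_3(\cS)+|\Sigma((F,G):T)|\leq m\,c_2(\cS)+O_t(q).
\]
\label{bounded}
\end{Lem}

To see the mechanism, suppose that $T$ is linear and that $F,G$ restrict to $AF_1,AG_1$ on the plane $V(T)$, with $F_1,G_1$ coprime of degree $y$. Then $c_2=y$ and $c_3=y^2$. The points of $\Sigma$ lie on $A=F_1=G_1=0$, so there are at most $y(m-y)$ of them. When $T$ has multiple factors, the maximal minors of a matrix take the place of $F_1$ and $G_1$.

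\begin{proof}
Write $\Sigma=\Sigma((F,G):T)$ and $y=c_2(\cS)$. Dividing $F,G$ by their greatest common divisor changes neither $\cS$ nor $\Sigma$. Since $y\geq0$, we may assume that $F,G$ are coprime. We may also assume that $t\geq1$.

\medskip\noindent\emph{Step 1: splitting $T$.}
Choose general coordinates over $k$, so that $T$ is monic in $x_3$ and its irreducible factors are separable in $x_3$. Let $p:V(T)\to\P^2$ forget $x_3$, and let $\Theta\subset\P^2$ be the discriminant locus of the squarefree part of $T$. Choose a normal integral surface $X$ and a finite surjection $\nu:X\to\P^2$, \'etale outside $\Theta$, over which
\[
T=\prod_i(x_3-\alpha_i)^{n_i},\qquad \alpha_i\in H^0(X,\O_X(\eta))\ \text{distinct}.
\]
Here $\eta$ is the pullback of a line. For example, one can normalize $\P^2$ in the splitting field of $T$. Let $\mu=\deg\nu$. The map $\nu$ is flat, because $X$ is Cohen--Macaulay. Put $w_i=x_3-\alpha_i$ and
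\[
V=\nu^*p_*\O_T,\qquad
V_{i,l}=V/w_i^lV\simeq\bigoplus_{0\leq j<l}\O_X(-j\eta)\quad(0\leq l\leq n_i),\qquad
\widehat V=\bigoplus_iV_{i,n_i}.
\]
The natural map $V\to\widehat V$ is injective, and is an isomorphism outside $\nu^{-1}(\Theta)$.

The implied constants below depend only on these data and a resolution of $X$, and not on $F$, $G$ or $m$. They can be bounded in terms of $t$ alone. Indeed, the forms $T$ in question, over all algebraically closed fields, make up a constructible subset of a scheme of finite type over $\Z$. The data chosen at a geometric generic point of a stratum spread out over a finite cover of a dense open subset of that stratum. By Noetherian induction, we can take the data from finitely many flat families with simultaneous resolutions, and the constants are bounded in each family.

\medskip\noindent\emph{Step 2: the Chern classes.}
Let $\phi_{i,l}:V_{i,l}^2\to V_{i,l}(m\eta)$ be the map $(a,b)\mapsto aF+bG$. It is generically surjective. Let $\M_{i,l}\subset V_{i,l}(m\eta)$ be the reflexive hull of its image, and put $\widehat\M=\bigoplus_i\M_{i,n_i}$.

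With $\M$ as in (\ref{chiM}), the sheaf $p_*\M$ is reflexive, hence locally free. Its pullback is the reflexive hull of the image of $V^2\to V(m\eta)$. We obtain an injection $\nu^*p_*\M\into\widehat\M$. Its cokernel contains a quotient of $(\widehat V/V)^2$ with finite colength. This cokernel therefore has dimension at most one, degree $O_t(1)$, and Euler characteristic at least $-2h^1(\widehat V/V)$.

By (\ref{chiM}) and (\ref{ybound}), we have $c_1(p_*\M)=y+O_t(1)$ and $\chi(\M)=\frac12c_3(\cS)+O_t(q)$. Riemann--Roch on $\P^2$ gives $\chi(p_*\M\otimes\nu_*\O_X)=\mu\chi(\M)+O_t(q)$. Thus
\begin{equation}
\mu y=c_1(\widehat\M)\cdot\eta+O_t(1),\qquad
\mu\,c_3(\cS)\leq2\chi(\widehat\M)+O_t(q).
\label{hat}
\end{equation}

Put $Q_i=\coker\phi_{i,n_i}$, so that $\coker\phi_{i,l}=Q_i/w_i^lQ_i$. Let $B_{i,l}$ be the effective divisor that records the lengths of $w_i^{l-1}Q_i/w_i^lQ_i$ at the generic points of curves in $X$. Multiplication by $w_i$ maps each of these quotients onto the next, up to a twist. So
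\[
B_{i,1}\geq B_{i,2}\geq\dots\geq B_{i,n_i}\geq B_{i,n_i+1}=0.
\]
At least one of $F,G$ is nonzero modulo $w_i$, so $B_{i,1}\cdot\eta\leq\mu m$. Set $R_{i,l}=m\eta-B_{i,l}$.

The map $\M_{i,l}\to\M_{i,l-1}$ has cokernel of finite length. Its kernel is $\O_X(R_{i,l}-(l-1)\eta)$, as one checks in codimension one. For a large constant $c$, both $c\eta+K_X$ and $c\eta-K_X$ are nef, so $B_{i,l}\cdot K_X=O_t(q)$. By Lemma \ref{RR}, the kernel has Euler characteristic $\frac12R_{i,l}^2+O_t(q)$. Now (\ref{hat}) becomes
\[
\mu y=\sum_{i,l}R_{i,l}\cdot\eta+O_t(1),\qquad
\mu\,c_3(\cS)\leq\sum_{i,l}R_{i,l}^2+O_t(q).
\]
Put $P_{i,l}=R_{i,1}+\dots+R_{i,l}$ and $\Delta_{i,l}=B_{i,l}-B_{i,l+1}\geq0$. Summation by parts gives
\begin{equation}
\mu\big(my-c_3(\cS)\big)\geq\sum_{i,l}R_{i,l}\cdot B_{i,l}-O_t(q)
=\sum_{i,l}P_{i,l}\cdot\Delta_{i,l}-O_t(q).
\label{parts}
\end{equation}

\medskip\noindent\emph{Step 3: the minors.}
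The maximal minors of $\phi_{i,l}$ are sections of $\O_X(j\eta)$ with $j\leq lm+l^2$. Their common divisor of zeros is $B_{i,1}+\dots+B_{i,l}$. Multiply them by all forms in $x_0,x_1,x_2$ of the appropriate degrees, and remove this divisor. The result is a linear system $\Lambda_{i,l}\subset|P_{i,l}+l^2\eta|$ without fixed components. A general member has no component in common with $\Delta_{i,l}$. Hence the number of base points of $\Lambda_{i,l}$ that lie on $\Delta_{i,l}$ and are smooth on $X$ is at most
\begin{equation}
P_{i,l}\cdot\Delta_{i,l}+O_t(q).
\label{basepoints}
\end{equation}

Let $\tilde x$ be a smooth point at which $\coker\phi_{i,l}$ has a nonzero submodule of finite length. We claim that $\tilde x$ is a base point. Near $\tilde x$ the sheaf $\M_{i,l}$ is free, so $V_{i,l}(m\eta)/\M_{i,l}$ has no such submodule. Therefore $V_{i,l}^2\to\M_{i,l}$ is not surjective at $\tilde x$. The maximal minors of this last map generate the base ideal of $\Lambda_{i,l}$ near $\tilde x$, which proves the claim.

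\medskip\noindent\emph{Step 4: counting $\Sigma$.}
Clearly $\Sigma\subset V(T)$. By (P1), only $O_t(q)$ of its points lie over $\Theta$. Let $x$ be any other point of $\Sigma$, and let $\tilde x$ be one of the $\mu$ preimages of $p(x)$ in $X$. There is a unique $i$ such that $(\tilde x,\alpha_i(\tilde x))$ lies over $x$, and the pair $(\tilde x,i)$ determines $x$.

Up to a unit, $T=S^{n_i}$ near $x$, where $S$ is irreducible. Put $J_l=(F,G,S^l)\subset\O_x$. Our base change is \'etale at this point, so $\O_x/J_l$ and $(\coker\phi_{i,l})_{\tilde x}$ have the same completion.

Let $l$ be the largest index with $\tilde x\in B_{i,l}$, or $l=0$ if there is none. Then $J_l/J_{n_i}$ has finite length. Since $\O_x/(F,G)$ has no nonzero submodule of finite length,
\[
(F,G):S^l=(F,G):J_l=(F,G):J_{n_i}=(F,G):T
\]
in $\O_x$. This ideal cannot be generated by two elements. Hence $l\geq1$ and $\tilde x\in\Delta_{i,l}$. The syzygy module of $F,G,S^l$ has rank $2$ and surjects onto this ideal, so it is not free. By the Auslander--Buchsbaum formula, $\O_x/J_l$ has depth $0$. By Step 3, $\tilde x$ is a base point of $\Lambda_{i,l}$.

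It follows from (\ref{basepoints}) that $\mu|\Sigma|\leq\sum_{i,l}P_{i,l}\cdot\Delta_{i,l}+O_t(q)$. Together with (\ref{parts}), this proves the lemma.
\end{proof}

\section{Main results}

\subsection{The bound for the third Chern class}
\label{section_chern}

\begin{proof}[Proof of Proposition \ref{chern}]
Write $c_i=c_i(\E)$. It suffices to show that every subsequence of the $q$ has a further subsequence along which the bound holds.

\medskip\noindent\emph{Step 1: a family of subsheaves.}
By Lemma \ref{plane}, $N(\E)=O(q^2)$. So (R2) and (\ref{Nbound}) give
\begin{equation}
h^0(\E(j))\geq\frac{j^3}{3}-O(q^2)\qquad(0\leq j\leq q).
\label{sections}
\end{equation}
Choose $0\neq\tau\in H^0(\E(u))$ with $u$ minimal. Then $-\alpha<u=O(q^{2/3})$, and $\tau$ vanishes on a curve $Y$. The map $\E\to I_Y(c_1+u)$ in (R3) is the wedge product with $\tau$.

For a form $T\neq0$ of degree $t$, let $\E_T$ be the kernel of the induced map $\E\to\O_T(c_1+u)$. It is reflexive, with $c_1(\E_T)=c_1-t$. It fits into an exact sequence
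\begin{equation}
0\to\O(-u)\to\E_T\to I_{Y_T}(c_1+u-t)\to0,\qquad I_{Y_T}=I_Y:T.
\label{ET}
\end{equation}
It inherits (ii), so Lemma \ref{plane} gives
\begin{equation}
0\leq h^1((\E_T)_H(j))\leq c_2(\E_T)+O(t+1)\quad\text{for all $j$}.
\label{h1ET}
\end{equation}
If $T$ divides $T'$, then $Y_{T'}\subset Y_T$. If moreover $T'$ has bounded degree, then (R3) gives
\begin{equation}
0\leq\deg Y_T-\deg Y_{T'}=c_2(\E_T)-c_2(\E_{T'})+o(q).
\label{mass}
\end{equation}

Let $\beta_0=\frac1{100}$, and let $\beta$ range over the numbers $2^{-i}\beta_0$ with $i\geq0$. Put $v=\lfloor\beta q\rfloor$. Let $T_\beta$ be the greatest common divisor of the forms $\tau\wedge\tau'$ for $\tau'\in H^0(\E(v))$. Write $t_\beta=\deg T_\beta$ and $\E_\beta=\E_{T_\beta}$. Then $H^0(\E_\beta(v))=H^0(\E(v))$, and $T_\beta$ divides $T_{\beta'}$ when $\beta'<\beta$.

We claim that $t_\beta=O_\beta(1)$. By (\ref{sections}), some twist of size $O(q^{2/3})$ has a section that is not a multiple of $\tau$. So $t_\beta=O(q^{2/3})$. By (\ref{h1ET}) and Riemann--Roch on $H$,
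\[
h^0((\E_\beta)_H(j))\leq\tbinom{j+2}{2}+\tbinom{j+c_1-t_\beta+2}{2}+O(t_\beta+1).
\]
Summing over $-\alpha<j\leq v$ gives
\[
h^0(\E(v))\leq\frac{v^3}{3}-\frac{v\,t_\beta(v-t_\beta)}{2}+O(q^2).
\]
Comparison with (\ref{sections}) proves the claim.

The curve $Y_{T_\beta}$ lies on two coprime forms of degree $\beta q+o(q)$. Let $T$ be any multiple of $T_\beta$ of bounded degree. By (\ref{ET}), (P2) and Serre duality on $H$, for large $q$ we have
\begin{equation}
h^1((\E_T)_H(j))=0\qquad\text{for $|j|\geq3\beta q$}.
\label{vanish}
\end{equation}

\medskip\noindent\emph{Step 2: choosing the scale.}
Pass to a diagonal subsequence along which, for each $\beta$, the integer $t_\beta$ is eventually constant and $c_2(\E_\beta)/q$ has a limit $g(\beta)$. From now on $t_\beta$ denotes the eventual value. By (\ref{h1ET}) and (\ref{mass}), the function $g$ is nonnegative and nondecreasing. So
\[
\gamma(\beta)=g(\beta)-\lim_{\beta'\to0}g(\beta')
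\]
tends to $0$ with $\beta$. We will show that
\begin{equation}
\beta t_\beta\to0\qquad\text{as $\beta\to0$}.
\label{scale}
\end{equation}

Let $\beta'<\beta$. Apply (P2) to the plane sections of $Y_{T_{\beta'}}\subset Y_{T_\beta}$. With (\ref{mass}) and duality, this gives
\[
h^1((\E_\beta)_H(j))\leq(g(\beta)-g(\beta'))q+o(q)\qquad\text{for $|j|\geq3\beta'q$}.
\]
Use (\ref{h1ET}) for smaller $|j|$, and (\ref{vanish}) for $|j|\geq3\beta q$. We get
$\limsup_q N(\E_\beta)/q^2\leq6\beta'g(\beta)+6\beta(g(\beta)-g(\beta'))$. Letting $\beta'\to0$ gives
\begin{equation}
N(\E_\beta)\leq6\beta\gamma(\beta)q^2+o(q^2).
\label{Nbeta}
\end{equation}

Now let $\beta<\beta_0$. The sheaves $\E_\beta(v)$ and $\E_{2\beta}(v)$ have the same global sections. Both have $H^3=0$, by (ii) and duality. By (\ref{Nbound}), their Euler characteristics differ by at most $N(\E_\beta)+N(\E_{2\beta})$. Hence (R2) gives
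\[
(t_\beta-t_{2\beta})\frac{v^2}{2}\leq v\big(c_2(\E_{2\beta})-c_2(\E_\beta)\big)+\frac32\big(N(\E_\beta)+N(\E_{2\beta})\big)+O_\beta(q).
\]
Divide by $q^2$ and apply (\ref{Nbeta}). The result is
\[
\beta t_\beta\leq\tfrac12(2\beta\,t_{2\beta})+56\,\gamma(2\beta).
\]
Since $\gamma(\beta)\to0$, iterating this inequality proves (\ref{scale}).

\medskip\noindent\emph{Step 3: removing a surface of bounded degree.}
Fix $\beta$. For the rest of the proof, implied constants may depend on $\beta$. Let $T$ be the largest divisor of $T_\beta$ all of whose irreducible factors divide $T_{\beta_0}$. Thus $T_{\beta_0}\mid T$, the forms $T$ and $T_\beta/T$ are coprime, and $t=\deg T\leq t_\beta$.

Put $\E'=\E_T$ and $c_i'=c_i(\E')$. By (\ref{h1ET}), and by (\ref{vanish}) for $\beta_0$, we have $N(\E')\leq(6\beta_0q+1)(c_2'+O(1))$, where the last factor is nonnegative. Therefore
\begin{equation}
2c_3'\leq qc_2'+O(q).
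\label{small}
\end{equation}

Let $\tau_1$ be the product of $\tau$ with a general form of degree $v-u$, and let $\tau_2\in H^0(\E(v))$ be general. Then $\tau_1\wedge\tau_2=TT_1$, where $T_1$ is coprime to $T$ and has degree $t_1=2v+O(1)$. Put $F=\psi(\tau_1)$ and $G=\psi(\tau_2)$. These forms have degree $m=q+v$.

We claim that $F$ is coprime to $T$. Let $S$ be an irreducible factor of $T$. At the generic point of $V(S)$ the value of $\tau$ is nonzero. Since $S\mid T_{\beta_0}$, the value there of every section of $\E(\lfloor q/100\rfloor)$ is proportional to it. If $S$ divided $\psi(\tau)$, it would divide all the forms in (iii). This proves the claim.

Use the basis $\tau_1,\tau_2$ to view $\E(v)$ as a sheaf of pairs of rational functions, and let $\cS=\cS(F,G,T)$. Then
\begin{equation}
\cS\subset\E(v)\subset\cS(T_1),\qquad \O^2\subset\E'(v)\subset\O(T_1)^2.
\label{sandwich}
\end{equation}
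All these sheaves are reflexive, so it suffices to check this in codimension one. Away from $V(T)$ we have $\cS=\O^2$ and $\E'=\E$, and (\ref{sandwich}) is Cramer's rule. At a generic point of $V(T)$, both $F$ and $T_1$ are units. Trivialize $\O(1)$ there and put $\sigma=G\tau_1-F\tau_2$. Then $\E(v)=\O\tau_1\oplus\ker\psi$, and comparing determinants shows that $\ker\psi=T^{-1}\O\sigma$. So at this point $\E(v)=\cS$ and $\E'(v)=\O\tau_1\oplus\O\sigma=\O^2$.

\medskip\noindent\emph{Step 4: comparing Chern classes.}
Put $\L=\E(v)/\E'(v)$ and $\L_0=\cS/\O^2$. Their associated points are generic points of $V(T)$. So (\ref{sandwich}) gives injections $\L_0\into\L\into\L_0(T_1)$. There is an exact sequence
\[
0\to\L_0\to\O_T(t)^2\to\O_T(m+t),
\]
and $T_1$ is a nonzerodivisor on the last term. With $W=V(T,T_1)$, it follows that
\[
\Q:=\L/\L_0\ \subset\ \L_0(T_1)/\L_0\ \subset\ \O_W(t+t_1)^2.
\]
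Hence
\[
\deg\Q\leq2tt_1=4tv+O(1),\qquad
\chi(\Q(-v))\leq h^0(\Q)\leq tt_1(t+t_1+4)=4tv^2+O(q).
\]

Let $y=c_2(\cS)$, so that $0\leq y\leq2qt$ by (\ref{ybound}). By (R2),
\begin{align*}
\chi(\L(j-v))&=\chi(\O_T(j+c_1))-j(c_2-c_2')+\tfrac12(c_3-c_3')+O(q),\\
\chi(\L_0(j-v))&=\chi(\O_T(j-v+t))-(j-v)y+\tfrac12c_3(\cS)+O(q),
\end{align*}
where the error terms do not depend on $j$. The difference of the two lines is $\chi(\Q(j-v))$. Its coefficient of $j$ and its constant term give, respectively,
\begin{align}
y&\leq c_2-c_2'+3tv+O(1),\label{compare2}\\
c_3-c_3'&\leq c_3(\cS)+9tv^2+2vy+O(q)\leq c_3(\cS)+13tvq+O(q).\label{compare3}
\end{align}

It remains to count $\Sigma(I)$. At a point of $\Sigma(I)$ outside $V(T)$, the sheaf $\E'=\E$ is not locally free, so there are at most $c_3'$ such points. By (P1), at most $qtt_1=2tvq+O(q)$ points lie on $W$. Outside $V(T_1)$ we have $I=(F,G):T$, by (\ref{sandwich}). Using (\ref{compare3}), then (\ref{small}) and Lemma \ref{bounded}, and finally (\ref{compare2}), we obtain
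\begin{align*}
c_3+|\Sigma(I)|&\leq2c_3'+c_3(\cS)+|\Sigma((F,G):T)|+15tvq+O(q)\\
&\leq qc_2'+(q+v)y+15tvq+O(q)\\
&\leq qc_2+20\,\beta t_\beta\,q^2+O(q).
\end{align*}
By (\ref{scale}), we can take $\beta t_\beta$ as small as we like.
\end{proof}

\subsection{The sheaf attached to a small Kakeya set}

Let $\Gamma_0\subset H_0$ be the set of the $q^2$ points $[0:1:t_1:t_2]$ with $t_1,t_2\in\F_q$. It is the complete intersection of the forms $x_i^q-x_ix_1^{q-1}$, for $i=2,3$. In this subsection, $C$ is a union of $q^2-O(q)$ lines defined over $\F_q$, which meet $H_0$ in distinct points of $\Gamma_0$. We assume that
\begin{equation}
|K_C|\leq\frac{q^3}{4}+\frac{q^2}{2}.
\label{assume}
\end{equation}

\begin{Lem}
Let $C'$ be a union of $d'$ of the lines of $C$, and let $0\leq j<q$. Then
\[
h^0(\omega_{C'}(4-2q+j))\leq\frac{d'}{q^2}\binom{j+3}{3}.
\]
If $d'=q^2-O(q)$, then also
\[
h^0(\omega_{C'}(4-2q+j))\geq\binom{j+3}{3}-O(q^2),\qquad
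h^0(I_{C'}(q+j))\geq2\binom{j+3}{3}-O(q^2).
\]
\label{hilbert}
\end{Lem}

\begin{proof}
Let $\Gamma'=C'\cap H_0$. We have $h_{\Gamma'}(l)\geq\frac{d'}{q^2}h_{\Gamma_0}(l)$, an inequality of Nie and Wang \cite{NW}. To see it, choose $h_{\Gamma_0}(l)$ points of $\Gamma_0$ that impose independent conditions in degree $l$, and average over their translates.

Let $C_0$ be a cone over $\Gamma_0$. It is a complete intersection of type $(q,q)$. By (P3), for $i\geq0$,
\begin{equation}
h_{C'}(i)\geq\frac{d'}{q^2}h^0(\O_{C_0}(i)),\qquad
h^1(\O_{C'}(i))\leq\frac{d'}{q^2}h^1(\O_{C_0}(i)).
\label{cone}
\end{equation}
For $i=2q-4-j$ we have $h^1(\O_{C_0}(i))=\binom{j+3}{3}$. The first assertion follows by Serre duality.

Suppose that $d'=q^2-O(q)$. By Lemma \ref{local} and (\ref{assume}), $\delta(C')\geq q^3-O(q^2)$. So for $0\leq i\leq2q$,
\[
\chi(\O_{C'}(i))\leq q^2i-q^3+O(q^2)=\chi(\O_{C_0}(i))+O(q^2).
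\]
Combining this with the two inequalities in (\ref{cone}) gives
\[
h^1(\O_{C'}(i))\geq h^1(\O_{C_0}(i))-O(q^2),\qquad h_{C'}(i)\leq h^0(\O_{C'}(i))\leq h_{C_0}(i)+O(q^2).
\]
Take $i=2q-4-j$ in the first, and $i=q+j$ in the second.
\end{proof}

\begin{Prop}
Fix $0<\theta\leq\frac1{100}$. For large $q$, there are a curve $D$ and an exact sequence
\[
0\to\O(c-q)\to\E\xrightarrow{\ \psi\ }I_D(q)\to0,
\]
where $\E$ is reflexive of rank $2$ and $c=c_1(\E)$, with the following properties.
\begin{itemize}
\item[(a)] The hypotheses of Proposition \ref{chern} hold, with constants depending on $\theta$.
\item[(b)] The union $C^\flat$ of those lines of $C$ that lie in $D$ has degree $d=q^2-O_\theta(q)$.
\item[(c)] The curve $Z$ defined by $I_Z=I_D:I_{C^\flat}$ lies on two coprime forms of degree $n=\theta q+O_\theta(1)$.
\item[(d)] The degree $z=\deg D-d$ of $Z$ is $O(q)$, with a constant independent of $\theta$.
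\end{itemize}
\label{approx}
\end{Prop}

\begin{proof}
\emph{Step 1: a complete intersection.}
Let $v_0=\lfloor q/100\rfloor$. Let $A$ be the greatest common divisor of $H^0(I_C(q+v_0))$, and let $a=\deg A$. We claim that $a=O(1)$.

Since $x_0$ is a nonzerodivisor modulo the ideal of $C$, the restriction $\bar A$ of $A$ to $H_0$ is nonzero. Let $\Gamma=C\cap H_0$. For $l\leq q+v_0$, the restriction of $H^0(I_C(l))$ to $H_0$ consists of elements of $H^0(I_\Gamma(l))$ divisible by $\bar A$. On the other hand, the ideal of $\Gamma$ contains all multiples of some form of degree $q$ coprime to $\bar A$. Since $h^0(I_\Gamma(l))\leq h^0(I_{\Gamma_0}(l))+O(q)$, summing over $l$ gives
\[
h^0(I_C(q+v_0))\leq2\tbinom{v_0+3}{3}-\big(h^0(\O_{\P^3}(v_0))-h^0(\O_{\P^3}(v_0-a))\big)+O(q^2).
\]
The claim now follows from Lemma \ref{hilbert}.

Divide two general elements of $H^0(I_C(q+v_0))$ by $A$. We get coprime forms $F,G$ of degree $m=q+v_0-a$. Let $C_1$ be the union of the lines of $C$ that lie in $V(F,G)$. The form $\bar A$ vanishes at no more than $aq$ points of $\Gamma_0$, so $C_1$ has $q^2-O(q)$ lines.

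\medskip\noindent\emph{Step 2: liaison.}
For any curve $C'\subset V(F,G)$, we have the liaison isomorphism \cite{PS}
\[
\big((F,G):I_{C'}\big)/(F,G)\simeq\omega_{C'}(4-2m).
\]
Put $j=\lfloor\theta q\rfloor$. Let $U(C')$ be the space of forms of degree $2m-2q+j$ in $(F,G):I_{C'}$. This degree is at most $\frac{3q}{100}<m$, so
\[
U(C')\simeq H^0(\omega_{C'}(4-2q+j)).
\]
By Lemma \ref{hilbert}, the space $U=U(C_1)$ satisfies
\begin{equation}
\dim U\geq\tbinom{j+3}{3}-O(q^2).
\label{dimU}
\end{equation}

Let $T$ be the greatest common divisor of $U$, and define
\[
\E=\cS(F,G,T)(q-m),\qquad I_D=(F,G):T.
\]
The natural surjection $\psi:\E\to I_D(q)$ has a reflexive kernel of rank one. This kernel is $\O(c-q)$, where $c=c_1(\E)=\deg T-2(m-q)$. By (R3),
\begin{equation}
\deg D=c_2(\E)+q^2-qc.
\label{degD}
\end{equation}
The forms $F,G$ are images of sections of $\E(m-q)$, so hypothesis (iii) holds. The forms in $U/T$ have degree $n=j-c\leq\frac{3q}{100}$. Since $\dim U\leq\binom{n+3}{3}$, inequality (\ref{dimU}) shows that $c$ is bounded above in terms of $\theta$.

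At the generic point of a line of $C_1$ that is not in $D$, we have $T\in(F,G)$. At every other generic point of $V(F,G)$, the ideals $I_{C_1}$ and $I_{C^\flat}$ agree. Hence $U\subset U(C^\flat)$. The first assertion of Lemma \ref{hilbert}, together with (\ref{dimU}), now gives (b).

The inclusion $U\subset U(C^\flat)$ also shows that the forms in $U/T$ lie in $I_D:I_{C^\flat}=I_Z$. They have no common factor, so $Z$ lies on two coprime forms of degree $n$. We have $z=\deg D-d$, because $D$ is generically a local complete intersection.

Let $\alpha\geq0$. A nonzero section of $\E_H(-\alpha)$ gives a nonzero form of degree $q-\alpha$ on $H$ that vanishes on $C^\flat\cap H$. By semicontinuity, there is such a form on $H_0$ as well. It vanishes at no more than $(q-\alpha)q$ points of $\Gamma_0$, so $\alpha q\leq q^2-d$. By (b), hypothesis (ii) therefore holds with some $\alpha=O_\theta(1)$. Lemma \ref{plane} then gives
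\begin{equation}
c_2(\E)\geq-\alpha(\alpha+|c|).
\label{c2lower}
\end{equation}

\medskip\noindent\emph{Step 3: bounding $z$ and $c$.}
Suppose first that $\theta=\frac1{100}$, and put $b=\max(-c,0)$. By (P2) and (P3),
\[
h_Z(n)\geq z\,\tbinom{n+3}{3}\big/\tbinom{2n}{2}\geq\frac{zn}{12}.
\]
By (\ref{dimU}),
\[
h_Z(n)\leq\tbinom{n+3}{3}-\dim U\leq\frac{bn^2}{2}+O(q^2).
\]
Since $\frac q{100}-O(1)\leq n\leq\frac{3q}{100}$, we get $z\leq0.18\,qb+O(q)$. If $c<0$, then (\ref{degD}) and (\ref{c2lower}) give $z\geq qb-\alpha(\alpha+b)$. Hence $b=O(1)$ and $z=O(q)$.

For smaller $\theta$, keep the same $F$ and $G$. The new form $T$ is a multiple of the old one. So $c$ does not decrease, and the new curve $D$ is contained in the old one. The cycle of $Z$ is the positive part of the cycle $[D]-[C]$, so $z$ does not increase. This proves (d), and shows that $c=O_\theta(1)$, which completes (c). Finally, (\ref{degD}) gives $c_2(\E)=O_\theta(q)$, which completes (a).
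\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails for some $\kappa$ and $\varepsilon$ along a sequence $q\to\infty$. Only $q+1$ directions lie outside $\Gamma_0$. So we can choose lines of $K$ that form a curve $C$ as in the previous subsection. Fix $\theta$, apply Proposition \ref{approx}, and put $e=2q-c$.

The sheaf $I_{C^\flat}/I_D$ is annihilated by $I_Z$. By (R3) it admits injections
\[
I_{C^\flat}/I_D\into\Hom(\O_Z,\O_D)\into\Hom(\O_Z,\omega_D(4-e))=\omega_Z(4-e).
\]
Both ends have degree $z$, so the cokernel has finite length. By (P2) and (P3), we have $-\chi(\O_Z)\leq h^1(\O_Z)\leq2nz$. Hence
\[
\chi(\O_D)-\chi(\O_{C^\flat})\leq\chi(\omega_Z(4-e))\leq2nz-(e-4)z.
\]
By (R3), $-2\chi(\O_D)=(e-4)(d+z)+c_3(\E)$. Therefore
\begin{equation}
2\delta(C^\flat)=2d-2\chi(\O_{C^\flat})\leq(e-2)d-(e-4)z+c_3(\E)+4nz.
\label{delta}
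\end{equation}

Outside $Z$ the curves $D$ and $C^\flat$ coincide. So every point counted by $n_3(C^\flat)$ lies on $Z$ or in $\Sigma(I_D)$. By (P1), Proposition \ref{chern} and (\ref{degD}),
\[
c_3(\E)+n_3(C^\flat)\leq qz+q\,c_2(\E)+o(q^2)=qz+q(d+z-q^2+qc)+o(q^2).
\]
Add this to (\ref{delta}). The terms in $qz$ cancel, and we obtain
\[
2\delta(C^\flat)+n_3(C^\flat)\leq3qd-q^3-2d+c(q^2-d)+(c+4)z+4nz+o(q^2).
\]
Here $c=O_\theta(1)$, $q^2-d=O_\theta(q)$ and $n=\theta q+O_\theta(1)$. Lemma \ref{local}, applied to $C^\flat$, gives
\[
4|K|\geq3qd-2\delta(C^\flat)-n_3(C^\flat)\geq q^3+2q^2-4\theta qz-o(q^2).
\]
Since $z=O(q)$ with a constant independent of $\theta$, we can choose $\theta$ so that $\theta z\leq\varepsilon q/2$. For large $q$ we then have $|K|\geq\frac{q^3}{4}+(\frac12-\varepsilon)q^2$, a contradiction.
\end{proof}

Corollary \ref{cor} follows from the case $\kappa=0$ and the example in the Introduction.

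\subsection{Open questions}

Our proof gives no explicit rate in the term $o(q^2)$, since the scale $\beta$ is found by a limiting argument and the constants in Lemma \ref{bounded} are not made explicit. In particular, we do not prove the following exact bound, which would be attained for every even $q$.

\begin{Que}
Is $|E_{\F_q}|\geq\frac{q^3}{4}+\frac{q^2}{2}$ for all $q$ and all functions $L,M$?
\end{Que}

For sets that contain a line in all $q^2+q+1$ directions, Theorem \ref{main} shows that the coefficient of $q^2$ is at least $\frac12$. The constructions in \cite{SS} and \cite[Section 4]{BC} give $\frac34$ for even $q$ and $\frac78$ for odd $q$. We do not determine the true value for these sets.

\begin{Que}
For $n\geq4$, does every almost Kakeya subset of $\F_q^n$ have at least $2^{1-n}\big(q^n+(n-1)q^{n-1}\big)-o(q^{n-1})$ points?
\end{Que}

Here our method already fails at Lemma \ref{local}. Eight general lines through a point of $\A^4$ have delta invariant $11$, while eight lines cut out by three quadrics have delta invariant $12$. So the local count no longer shows that the lines of a small Kakeya set have nearly the genus of a complete intersection.

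\end{document}
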